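\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\hh}{\mathbb{H}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\pl}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\dbl}{\mathsf{D}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Pin}{Pin}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}

\title[Dirac spectral gap and harmonic spinors]
{Uniform spectral gap and harmonic spinors for the Dirac operator over closed hyperbolic manifolds}
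\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $n\geq 2$ we construct closed hyperbolic spin manifolds of unbounded volume whose Dirac operators have a uniform spectral gap, and closed hyperbolic spin manifolds whose number of harmonic spinors grows linearly with the volume. Both behaviours occur on one tower of cyclic covers, for two different spin structures. Such a tower lies over every closed arithmetic manifold of simplest type. In dimension $3$ we also obtain harmonic spinors in every commensurability class containing a reflection. The proofs use the chiral grading of boundary pairings, heat traces and a scattering operator, the last of which Guillarmou, Moroianu and Park studied on convex co-compact manifolds.
\end{abstract}
\maketitle

\section{Introduction}

The bottom of the spectrum of the Dirac operator $D$ on a closed spin manifold $(M,\fs)$ is described by two numbers,
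\[
b(M,\fs):=\min\{|\mu|;\ \mu\in\spec(D)\},\qquad h(M,\fs):=\dim\ker D .
\]
The first is the spectral gap, or \emph{bass note}, and the second counts the harmonic spinors. For a hyperbolic manifold the two standard tools give no information on them. The Lichnerowicz formula does not bound $b$ from below, because the scalar curvature is negative. The index theorem does not bound $h$ from below, because the Pontryagin forms vanish. Moreover, in dimension $n\geq3$ the metric cannot be deformed, by Mostow rigidity.

Two problems therefore arise in each dimension. The first is \emph{whether $b$ can stay away from zero while the volume tends to infinity}. This is the first step in Sarnak's program on bass note spectra \cite{Sa} (see also \cite{Pe}). It is delicate because the Dirac spectrum of $\hh^n$ is all of $\rr$, so that manifolds with large injectivity radius have no gap. The corresponding question of Lin and Lipnowski for coexact $1$-forms on $3$-manifolds was answered by Abdurrahman, Adve, Giri, Lowe and Zung \cite{AAGLZ}. Adve and Giri \cite{AG} then solved the Dirac problem for $n=2$. To our knowledge it has remained open for $n\geq 3$.

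The second problem is \emph{whether $h$ can be nonzero}. For surfaces this is the theory of theta characteristics \cite{At,Hi}. In higher dimensions the first example is due to Ratcliffe, Ruberman and Tschantz \cite{RRT}, who applied the $G$-spin theorem to the Davis $4$-manifold. Lin and Lipnowski \cite{LL} study by computer the kernels of Dirac operators twisted by flat line bundles on individual $3$-manifolds. We know of no earlier example of untwisted harmonic spinors for $n=3$ or $n\geq 5$.
\vspace{0.3cm}

We settle both problems in all dimensions. Recall that an arithmetic manifold is of \emph{simplest type} if it is defined by a quadratic form, and that closed ones exist in every dimension.

\begin{theorem}\label{th1}
Let $M_0$ be a closed arithmetic hyperbolic manifold of simplest type and dimension $n\geq2$. There exist a finite cover $M$ of $M_0$, an epimorphism $\pi_1(M)\to\zz$, two spin structures $\fs,\fs'$ on $M$ and a constant $c>0$ such that the associated $k$-fold cyclic covers $M_k$, with the lifted spin structures, satisfy
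\[
b(M_k,\fs)\geq c\quad\textrm{ and }\quad h(M_k,\fs')\geq k\qquad\textrm{ for all }k\geq1 .
\]
\end{theorem}

Each half of this statement holds in greater generality. Let $N$ be a complete connected hyperbolic manifold with non-empty totally geodesic boundary, and let $\dbl N$ be its double. We say that $N$ has \emph{depth at most $d$} if every point is within distance $d$ of $\pl N$. The depth does not change under coverings.

\begin{theorem}\label{th2}
For all $n\geq2$ and $d>0$ there is $c(n,d)>0$ with the following property. If $N$ is an $n$-dimensional spin hyperbolic manifold with totally geodesic boundary and depth at most $d$, compact or not, then $\dbl N$ has a spin structure for which
\[
\spec(D)\cap\big(-c(n,d),c(n,d)\big)=\varnothing .
\]
\end{theorem}

\begin{theorem}\label{th3}
Let $\Gamma\subset\Isom(\hh^n)$ be a co-compact lattice which is virtually compact special and contains an element with exactly one fixed point in $\hh^n$. Then some closed spin manifold finitely covering $\Gamma\backslash\hh^n$ has an epimorphism of its fundamental group onto $\zz$ whose $k$-fold cyclic cover carries at least $k$ independent harmonic spinors, for every $k\geq1$.
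\end{theorem}

In dimension $3$, a reflection is already enough to produce harmonic spinors.

\begin{theorem}\label{th4}
Let $M_0$ be a closed hyperbolic $3$-manifold whose fundamental group is commensurable with a lattice containing a reflection in a plane. Then $M_0$ has a finite cover with two spin structures, one with harmonic spinors and one without.
\end{theorem}

The scattering operator that we use appears in the work of Guillarmou, Moroianu and Park \cite{GMP} on convex co-compact manifolds. They split spinors according to the $\pm i$ eigenspaces of Clifford multiplication by a unit vector, and they take the difference of the two contributions. The bulk term then cancels. What remains is either a pairing on the boundary, governed by a scattering operator which is unitary and exchanges the two eigenspaces, or a sum over the non-trivial elements of the group. They use this to define an eta invariant in infinite volume and to prove Millson's formula for it.

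We use a similar grading on closed manifolds, at zero energy. Along the mirror of a double, the boundary pairing has a definite sign, and this gives Theorem \ref{th2}. The graded heat trace reduces to a sum over fixed points, and in a suitable finite cover only one conjugacy class survives in this sum. This gives Theorem \ref{th3}. Finally, a diagonal block of the scattering operator is skew-symmetric in dimension $3$, and its mod $2$ index gives Theorem \ref{th4}.

Several ingredients are due to others. That the Dirac operator of one compact double has no kernel is the \emph{invertible double} of Booss-Bavnbek and Wojciechowski \cite[Ch.~9]{BW}. What we add is an estimate depending only on the depth. The fixed point formula is that of Atiyah and Bott \cite{AB}, in a form which in odd dimensions is due to Freed \cite{Fr}. Its use for harmonic spinors on hyperbolic manifolds goes back to \cite{RRT}. The cancellations between fixed points, which were ruled out there by explicit calculation, are removed here by the conjugacy separability theorem of Minasyan and Zalesskii \cite{MZ}. The parity argument is modelled on \cite{At}, and its physical counterpart appears in \cite{Wi}.
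\vspace{0.3cm}

We end with two consequences. The first contrasts with the convex co-compact case, where the spectrum is $\rr$ and absolutely continuous \cite{GMP}.

\begin{corollary}\label{cor}
Let $M$ be as in Theorem \ref{th1}.
\begin{enumerate}
\item On the infinite cyclic cover of $M$, the Dirac operator of $\fs$ is invertible, while that of $\fs'$ has $0$ as an $L^2$-eigenvalue of infinite multiplicity.
\item If $\omega(v)\to\infty$ as $v\to\infty$, there are finite covers $M'$ of $M$ with injectivity radius tending to infinity and $h(M',\fs')\geq\vol(M')/\omega(\vol(M'))$.
\end{enumerate}
\end{corollary}

The second statement is optimal, since $h=o(\vol)$ whenever the injectivity radius tends to infinity. Our results have two limits. The constant $c(n,d)$ comes from a compactness argument and is not explicit, and we do not treat commensurability classes lacking the symmetries assumed above.

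\section{The Dirac operator on hyperbolic manifolds}

\subsection{Spinors on hyperbolic space}
Consider the Clifford algebra of $\rr^{n,1}$ with the relation $v^2=-\langle v,v\rangle$, and let $G$ be the group generated by the spacelike unit vectors. Such a vector $e$ acts on $\hh^n$ as the reflection in the hyperplane $e^\perp$, and $e^2=-1$. In this way $G$ is a linear group which covers $\Isom(\hh^n)$ with kernel $\{\pm1\}$. We write $\det\gamma=\pm1$ according to whether $\gamma\in G$ preserves or reverses the orientation, and $G_0=\ker(\det)$. The stabilizer of the base point is $K=\Pin(n)$.

Let $\Sigma_n$ be an irreducible complex module over the Clifford algebra of $\rr^n$. The spinor bundle of $\hh^n$ is
\[
\Sigma=G\times_K\Sigma_n=G_0\times_{\Spin(n)}\Sigma_n .
\]
The second description defines the skew-adjoint Clifford multiplication $\cl$, the connection and the Dirac operator $D$. The first one defines a unitary action of $G$ which preserves the connection. Since a unit vector anticommutes with the vectors orthogonal to it, we have
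\begin{equation}\label{equiv}
\gamma\cl(v)\gamma^{-1}=\det(\gamma)\cl(\gamma_*v),\qquad \gamma D=\det(\gamma)D\gamma .
\end{equation}
At a point of the hyperplane $e^\perp$, the vector $e$ is a unit normal, and the element $e\in G$ acts on the fiber of $\Sigma$ by $\cl(e)$.

For $n$ even we denote by $\eps$ the chirality operator, which commutes with $G_0$ and anticommutes with $D$. For $n$ odd we set $\eps=1$. In both cases
\begin{equation}\label{anti}
(\eps\gamma)D=-D(\eps\gamma)\qquad\textrm{ if }\det\gamma=(-1)^n .
\end{equation}

A spin hyperbolic manifold is a quotient $\Pi\backslash\hh^n$ with $\Pi\subset G_0$ discrete and torsion-free, and its spinors are the $\Pi$-invariant spinors on $\hh^n$. Its spin structures correspond to the different lifts $\Pi$ of the fundamental group. On a domain $N$ with outward unit normal $\nu$, Green's formula reads
\begin{equation}\label{green}
\int_N\big(\langle D\psi,\phi\rangle-\langle\psi,D\phi\rangle\big)=\int_{\pl N}\langle\cl(\nu)\psi,\phi\rangle ,
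\end{equation}
where the Hermitian product is linear in the first variable. Along $\pl N$ we write $\Sigma_\pm=\ker(\cl(\nu)\mp i)$ and $\psi=\psi_++\psi_-$.

\subsection{Doubles and their spin structures}\label{ss:double}
Let $N$ be a spin hyperbolic manifold with totally geodesic boundary. Then $N=\Pi_N\backslash\mathcal C$, where $\mathcal C\subset\hh^n$ is a convex domain bounded by pairwise disjoint hyperplanes and $\Pi_N\subset G_0$. For each bounding hyperplane $H$, let $e_H\in G$ be the outward unit normal.

Let $W\subset G$ be generated by $\Pi_N$ and the $e_H$. By Poincar\'e's polyhedron theorem, $W/\{\pm1\}$ is the semi-direct product of $\Pi_N$ with the free product of the reflections. Hence $W$ is presented by the relations of $\Pi_N$ together with
\[
e_H^2=-1,\qquad \gamma e_H\gamma^{-1}=e_{\gamma H}\quad(\gamma\in\Pi_N),
\]
where $-1$ is central of order two. Any locally constant function $\varsigma:\pl N\to\{\pm1\}$ therefore defines a homomorphism
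\[
\kappa_\varsigma:W\to\{\pm1,\pm i\},\qquad \kappa_\varsigma(\Pi_N)=1,\quad \kappa_\varsigma(e_H)=\varsigma(H)\,i .
\]
Its kernel lies in $G_0$ and does not contain $-1$. It maps isomorphically onto the orientation-preserving subgroup of $W/\{\pm1\}$, which is $\pi_1(\dbl N)$. It thus defines a spin structure $\fs_\varsigma$ on $\dbl N$. We write $\fs_+$ when $\varsigma\equiv1$.

\begin{lemma}\label{l:R}
The reflection of $\dbl N$ lifts to a unitary operator $R$ on the spinors of $\fs_\varsigma$ such that
\[
R^2=-1,\qquad RD=-DR,\qquad (R\psi)|_{\pl N}=\varsigma\cl(\nu)\,\psi|_{\pl N}.
\]
If $N'\to N$ is a connected covering, the structure $\fs_+$ of $\dbl N$ lifts to the structure $\fs_+$ of $\dbl N'$.
\end{lemma}
\begin{proof}
All the elements of $\kappa_\varsigma^{-1}(i)$ act in the same way on spinors invariant under $\ker\kappa_\varsigma$. Let $R$ be this action. Its square is the action of $-1$, and it anticommutes with $D$ by \eqref{equiv}. At a point of $H$ we compute $R$ with the element $\varsigma(H)e_H$, which gives the boundary formula. For the last claim, note that $N'$ has the same domain $\mathcal C$, and that its homomorphism $\kappa_+$ is the restriction of that of $N$.
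\end{proof}

\begin{lemma}\label{l:cofinal}
Let $X$ be a closed hyperbolic manifold with an isometric involution $r$ whose fixed set contains a hypersurface. Then there is a finite covering $\dbl N\to X$, with $N$ compact, which intertwines the reflection of $\dbl N$ with $r$.
\end{lemma}
\begin{proof}
Cut $X$ along the codimension one components of the fixed set, and let $N$ be a component of the result. Map the first half of $\dbl N$ to $X$ by the natural map $j$, and the second half by $r\circ j$. Near the cut, $r$ is the reflection in it. So we obtain a local isometry between closed manifolds, which is a finite covering.
\end{proof}

\subsection{Separability}
We use the following results on compact special groups, in the sense of Haglund and Wise.
\begin{itemize}
\item[(S1)] Co-compact arithmetic lattices of simplest type \cite{BHW,HW2} and fundamental groups of closed hyperbolic $3$-manifolds \cite{Ag} are virtually compact special.
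\item[(S2)] A quasi-convex subgroup of a word hyperbolic compact special group is a retract of a subgroup of finite index \cite{HW}.
\item[(S3)] A word hyperbolic virtually compact special group is conjugacy separable: two non-conjugate elements have non-conjugate images in some finite quotient \cite{MZ}.
\end{itemize}
Let $\Lambda\subset G$ be the preimage of a virtually compact special co-compact lattice. By Selberg's lemma, $\Lambda$ has a torsion-free subgroup of finite index, and this subgroup injects into $\Isom(\hh^n)$. So $\Lambda$ is itself word hyperbolic and virtually compact special. Every finite index subgroup of $\Lambda$ then contains a finite index subgroup which is normal in $\Lambda$, torsion-free, compact special and contained in $G_0$.

\section{Boundary pairing and spectral gap}

\subsection{Control of a spinor from a hypersurface}
We first make unique continuation quantitative. Fix a hyperplane $H\subset\hh^n$ and a point $p\in H$, and let $B_\rho$ be the ball of radius $\rho$ about $p$. All norms are $L^2$ norms on the set indicated.

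\begin{lemma}\label{l:local}
For all $d,\eta>0$ there is $C=C(n,d,\eta)$ such that every smooth spinor on $\hh^n$ satisfies
\[
\|\psi\|^2_{B_{d+1}}\leq\eta\|\psi\|^2_{B_{d+2}}+C\big(\|D\psi\|^2_{B_{d+2}}+\|\psi\|^2_{H\cap B_1}\big).
\]
\end{lemma}
\begin{proof}
Since $G_0$ is transitive on the pairs $(p,H)$, the constant will not depend on them. Suppose that the inequality fails for every $C$. Then there are spinors $\psi_j$ with $\|\psi_j\|_{B_{d+1}}=1$ and $\|\psi_j\|^2_{B_{d+2}}\leq\eta^{-1}$, such that $\|D\psi_j\|_{B_{d+2}}\to0$ and $\|\psi_j\|_{H\cap B_1}\to0$.

By the interior elliptic estimate, the $\psi_j$ are bounded in $H^1(B_{d+3/2})$. A subsequence converges weakly in this space, and strongly in $L^2(B_{d+1})$ and $L^2(H\cap B_1)$. The limit $\psi$ is harmonic, vanishes on $H\cap B_1$, and satisfies $\|\psi\|_{B_{d+1}}=1$.

By \eqref{green}, the spinor equal to $\psi$ on one half of $B_1\setminus H$ and to $0$ on the other half is weakly harmonic on $B_1$. Harmonic spinors are real analytic, because $D$ is elliptic with analytic coefficients. Hence $\psi$ vanishes on half of $B_1$, and then everywhere. This is a contradiction.
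\end{proof}

\begin{proposition}\label{p:obs}
There is $C(n,d)$ with the following property. Let $X$ be a complete spin hyperbolic $n$-manifold, and let $Y\subset X$ be a properly embedded totally geodesic hypersurface such that every point of $X$ is within distance $d$ of $Y$. Then for all $\psi\in C_0^\infty(X,\Sigma)$,
\[
\|\psi\|_X^2\leq C(n,d)\big(\|D\psi\|_X^2+\|\psi\|_Y^2\big).
\]
\end{proposition}
\begin{proof}
Lift $\psi$ to $\hh^n$, and let $\widetilde Y$ be the preimage of $Y$. For $x\in\hh^n$ choose a point $p\in\widetilde Y$ within distance $d$ of $x$. Then $B(x,1)\subset B_{d+1}$ and $B_{d+2}\subset B(x,\rho)$, where $\rho=2d+2$. Lemma \ref{l:local} gives
\[
\|\psi\|^2_{B(x,1)}\leq\eta\|\psi\|^2_{B(x,\rho)}+C\big(\|D\psi\|^2_{B(x,\rho)}+\|\psi\|^2_{\widetilde Y\cap B(x,\rho)}\big).
\]
We integrate this inequality over $x$ in a fundamental domain of $X$. Let $v(\rho)$ be the volume of a ball of radius $\rho$ in $\hh^n$. If $\widetilde m$ is the lift of a measure $m$ on $X$, unfolding shows that $\int\widetilde m(B(x,\rho))\,dx=v(\rho)\,m(X)$. Therefore
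\[
v(1)\|\psi\|_X^2\leq v(\rho)\Big(\eta\|\psi\|_X^2+C\|D\psi\|_X^2+C\|\psi\|_Y^2\Big).
\]
It remains to take $\eta=v(1)/(2v(\rho))$.
\end{proof}

\subsection{The gap of a double}
We prove Theorem \ref{th2} in the following precise form.

\begin{theorem}\label{t:gap}
If $N$ has depth at most $d$, then every $\psi\in C_0^\infty(\dbl N,\Sigma)$ for the spin structure $\fs_+$ satisfies $\|D\psi\|\geq c(n,d)\|\psi\|$.
\end{theorem}
\begin{proof}
The operator $R$ of Lemma \ref{l:R} is unitary with eigenvalues $\pm i$, and $D$ exchanges its two eigenspaces. These are orthogonal, so we may assume that $R\psi=\pm i\psi$ and $\psi\neq0$. Then $|\psi|$ and $|D\psi|$ are invariant under the reflection. Moreover $\cl(\nu)\psi=\pm i\psi$ on $\pl N$, \emph{with the same sign on all components}. Taking $\phi=\psi$ in \eqref{green} gives
\[
2\,\mathrm{Im}\int_N\langle D\psi,\psi\rangle=\|\psi_+\|^2_{\pl N}-\|\psi_-\|^2_{\pl N}=\pm\|\psi\|^2_{\pl N}.
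\]
Consequently
\[
\|\psi\|^2_{\pl N}\leq2\|D\psi\|_N\|\psi\|_N=\|D\psi\|_{\dbl N}\|\psi\|_{\dbl N}.
\]
Now apply Proposition \ref{p:obs} with $X=\dbl N$ and $Y=\pl N$. The ratio $t=\|D\psi\|/\|\psi\|$ satisfies $1\leq C(n,d)(t^2+t)$. Hence $t\geq\min\big(1,1/(2C(n,d))\big)$.
\end{proof}

On a complete manifold, $D$ is essentially self-adjoint on $C_0^\infty$. So Theorem \ref{th2} follows.

\section{Graded heat trace and harmonic spinors}

\subsection{The trace formula}
Let $\Lambda\subset G$ be a co-compact lattice and $\varphi:\Lambda\to\zz$ a homomorphism. Let $\Pi\subset\Lambda\cap G_0$ be a torsion-free normal subgroup of finite index in $\Lambda$. For $\theta\in\rr$, let $D_\theta$ be the Dirac operator acting on the spinors of $\hh^n$ which satisfy
\[
\gamma\psi=e^{i\theta\varphi(\gamma)}\psi\qquad\textrm{ for all }\gamma\in\Pi .
\]
This is the Dirac operator of $X=\Pi\backslash\hh^n$ twisted by a flat unitary line bundle. The group $\Lambda$ acts on this space of spinors.

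We call $\gamma\in G$ \emph{regular} if it has exactly one fixed point $x\in\hh^n$. Then $1$ is not an eigenvalue of the differential $d_x\gamma$, and so $\det\gamma=(-1)^n$. Denoting by $\gamma_x$ the action of $\gamma$ on the fiber $\Sigma_x$, we put
\[
\tau(\gamma):=\frac{\tr(\eps\gamma_x)}{\det(1-d_x\gamma)} .
\]
By Lemma \ref{l:cliff}, $\tau(\gamma)\neq0$. This number is invariant under conjugation by $G_0$, and by all of $G$ when $n$ is odd.

\begin{proposition}\label{p:trace}
Let $g\in\Lambda$ be regular, and assume that all the elements of finite order in the coset $g\Pi$ are regular. For each fixed point $p$ of $g$ on $X$, let $g_p\in g\Pi$ be the element fixing a chosen lift of $p$. Then for all $\theta\in\rr$,
\[
\Tr\big(\eps g|_{\ker D_\theta}\big)=\sum_p\tau(g_p).
\]
\end{proposition}
\begin{proof}
By \eqref{anti}, the operator $\eps g$ exchanges the eigenspaces of $D_\theta$ with eigenvalues $\mu$ and $-\mu$. So the left hand side equals $\Tr(\eps g\,e^{-tD_\theta^2})$ for every $t>0$.

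Let $k_t$ be the heat kernel of $D^2$ on $\hh^n$, and let $\mathcal F$ be a fundamental domain of $\Pi$. The homomorphism $\varphi$ vanishes on elements of finite order, in particular on $g$. Summing the kernel over $\Pi$ we get
\begin{equation}\label{e:coset}
\Tr\big(\eps g\,e^{-tD_\theta^2}\big)=\sum_{\gamma\in g\Pi}e^{-i\theta\varphi(\gamma)}\int_{\mathcal F}\tr\big(\eps\gamma\,k_t(\gamma^{-1}x,x)\big)\,dx .
\end{equation}
The identity does not occur in this sum.

We now let $t\to0$. The fixed points of $g$ on $X$ are isolated, hence finite in number. Outside small balls around them, $d(\gamma^{-1}x,x)$ is bounded below uniformly in $\gamma\in g\Pi$. By the Gaussian bounds on $k_t$, this region contributes $O(e^{-a/t})$ for some $a>0$. For the same reason, on the ball around $p$ only the term $\gamma=g_p$ matters, and $\varphi(g_p)=0$.

Near the diagonal we have
\[
k_t(y,x)=(4\pi t)^{-n/2}e^{-d(x,y)^2/4t}\big(U(y,x)+O(t)+O(d(x,y))\big),
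\]
where $U$ is parallel transport. Use normal coordinates $x=\sqrt t\,\xi$ centered at the lift of $p$, and let $A$ be the differential of $g_p$ there. The contribution of the ball converges to
\[
\tr\big(\eps\,(g_p)_p\big)\,(4\pi)^{-n/2}\int_{\rr^n}e^{-|\xi-A^{-1}\xi|^2/4}\,d\xi=\tau(g_p).\qedhere
\]
\end{proof}

\subsection{Isolating one conjugacy class}
The terms in Proposition \ref{p:trace} may cancel, since $\tau(-\gamma)=-\tau(\gamma)$. We prevent this by the choice of $\Pi$.

\begin{proposition}\label{p:isolate}
Let $\Lambda\subset G$ be a virtually compact special co-compact lattice containing a regular element, and let $\varphi:\Lambda\to\zz$ be a homomorphism. Then $\Lambda$ has a torsion-free normal subgroup of finite index $\Pi\subset G_0$ such that $\ker D_\theta\neq0$ for all $\theta\in\rr$.
\end{proposition}
\begin{proof}
Let $g\in\Lambda$ be regular. Put $\Lambda'=\Lambda$ if $n$ is odd and $\Lambda'=\Lambda\cap G_0$ if $n$ is even. Then $g\in\Lambda'$, and $\tau$ is invariant under conjugation by $\Lambda'$.

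Being co-compact, $\Lambda'$ has finitely many conjugacy classes of elements of finite order. Let $g_1,\dots,g_m$ represent those which do not contain $g$. By (S3), for each $j$ there is a finite quotient of $\Lambda'$ in which $g$ and $g_j$ are not conjugate. Choose a torsion-free subgroup $\Pi\subset G_0$, normal and of finite index in $\Lambda$, which lies in the kernels of all these quotients.

An element of finite order in $g\Pi$ has the same image as $g$ in each of the quotients. So it is not conjugate to any $g_j$, and therefore it is conjugate to $g$ in $\Lambda'$. In particular it is regular, with the same value of $\tau$. Proposition \ref{p:trace} now gives
\[
\Tr\big(\eps g|_{\ker D_\theta}\big)=\#\{\textrm{fixed points of $g$ on }X\}\cdot\tau(g).
\]
The right hand side is not zero, since $g$ has at least one fixed point.
\end{proof}

\subsection{Invariant cohomology classes}
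To make use of the parameter $\theta$ we need a nonzero homomorphism $\varphi$ on a group which has torsion.

\begin{lemma}\label{l:phi}
Let $\Lambda_0\subset G$ be a virtually compact special co-compact lattice. Let $F\subset\Lambda_0$ be a finite subgroup containing $-1$. Then $F$ lies in a finite index subgroup $\Lambda\subset\Lambda_0$ which has a nonzero homomorphism $\varphi:\Lambda\to\zz$.
\end{lemma}
\begin{proof}
Let $\Pi_0$ be a torsion-free compact special normal subgroup of finite index in $\Lambda_0$, and put $\bar F=F/\{\pm1\}$. A non-trivial isometry fixes a nowhere dense subset of $\pl\hh^n$. So there is a closed round ball $B\subset\pl\hh^n$ whose translates by $\bar F$ are pairwise disjoint.

Choose a loxodromic element $a\in\Pi_0$ with both fixed points in the interior of $B$. After replacing $a$ by a power, it maps the exterior of a ball onto the interior of another ball, where the two closed balls are disjoint and contained in $B$. By the ping-pong lemma, the elements $faf^{-1}$ with $f\in\bar F$ freely generate a Schottky subgroup $L\subset\Pi_0$. This subgroup is quasi-convex and normalized by $F$. Let $u:L\to\zz$ send each of these generators to $1$.

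By (S2) there is a retraction $\varrho:\Pi_1\to L$, where $\Pi_1\supset L$ has finite index in $\Pi_0$. The group $\Pi_2=\bigcap_{f\in F}f\Pi_1f^{-1}$ contains $L$ and is normalized by $F$. The homomorphism
\[
\varphi(\gamma):=\sum_{f\in F}u\big(\varrho(f\gamma f^{-1})\big),\qquad\gamma\in\Pi_2,
\]
is invariant under conjugation by $F$, and $\varphi(a)=|F|\neq0$. It therefore extends to $\Lambda=\Pi_2\rtimes F$, by setting $\varphi(F)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Let $\Lambda_0\subset G$ be the preimage of $\Gamma$, and let $g\in\Lambda_0$ be regular. Apply Lemma \ref{l:phi} to $F=\langle g,-1\rangle$, and then Proposition \ref{p:isolate} to the resulting pair $(\Lambda,\varphi)$. Since $\Pi$ has finite index, $\varphi|_\Pi=m\varphi_0$ with $m\neq0$ and $\varphi_0:\Pi\to\zz$ surjective.

For each $j=0,\dots,k-1$, a nonzero element of $\ker D_\theta$ with $\theta=2\pi j/(mk)$ is a harmonic spinor on the $k$-fold cyclic cover defined by $\varphi_0$. These $k$ spinors transform under distinct characters of the deck group, so they are independent.
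\end{proof}

\section{Scattering at zero energy in dimension three}

In this section $n=3$, and $N$ is a compact spin hyperbolic manifold with totally geodesic boundary.

\subsection{The scattering operator}
Along the boundary we write $D=\cl(\nu)(\nabla_\nu+A)$. The operator $A$ is the Dirac operator of $\pl N$ for the induced spin structure. It is self-adjoint and exchanges $\Sigma_+$ with $\Sigma_-$.

Let $P$ be the orthogonal projector of $L^2(\pl N,\Sigma)$ onto the closure of the boundary values of harmonic spinors. We use the following properties of this \emph{Calder\'on projector}, see \cite[Ch.~12]{BW}, and \cite{BLZ,GMP2} for metrics which are not products near the boundary. It is a pseudo-differential operator of order $0$. The principal symbol of $2P-1$ is, up to sign, that of $A(1+A^2)^{-1/2}$. One has $\cl(\nu)P\cl(\nu)^{-1}=1-P$. Finally, every smooth section in the range of $P$ is the boundary value of a smooth harmonic spinor.

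It follows that in the splitting $\Sigma_+\oplus\Sigma_-$,
\[
P=\frac12\begin{pmatrix}1&S^*\\ S&1\end{pmatrix},\qquad S:L^2(\pl N,\Sigma_+)\to L^2(\pl N,\Sigma_-)\ \textrm{ unitary}.
\]
The boundary values of harmonic spinors are thus the sections $\alpha+S\alpha$. Up to sign, $S$ is the scattering operator at zero energy of \cite{GMP,GMP2}.

In dimension $3$ the spinor bundle has a parallel anti-unitary map $J$ with $J^2=-1$ which commutes with Clifford multiplication. It commutes with $D$ and $A$, exchanges $\Sigma_+$ with $\Sigma_-$, and satisfies $\langle\alpha,J\beta\rangle=-\langle\beta,J\alpha\rangle$. We call an operator $E$ from sections of $\Sigma_+$ to sections of $\Sigma_-$ \emph{skew} if the complex bilinear form $\int\langle E\alpha,J\beta\rangle$ is skew-symmetric.

\begin{lemma}\label{l:skew}
The operators $S$ and $A(1+A^2)^{-1/2}|_{\Sigma_+}$ are skew.
\end{lemma}
\begin{proof}
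Let $\psi$ and $\phi$ be harmonic, with boundary values $\alpha+S\alpha$ and $\beta+S\beta$. The spinor $J\phi$ is harmonic too, with $(J\phi)_+=JS\beta$ and $(J\phi)_-=J\beta$. Applying \eqref{green} to $\psi$ and $J\phi$ we find
\[
\int_{\pl N}\langle S\alpha,J\beta\rangle=\int_{\pl N}\langle\alpha,JS\beta\rangle=-\int_{\pl N}\langle S\beta,J\alpha\rangle .
\]
The same two equalities hold for the second operator, because it is the restriction of a self-adjoint operator which commutes with $J$.
\end{proof}

\subsection{Odd boundary components}
A spin structure on a closed surface is \emph{odd} if its space of positive harmonic spinors has odd dimension. Odd spin structures exist in every genus $\geq1$, see \cite{At}.

\begin{proposition}\label{p:odd}
Let $Y$ be a component of $\pl N$ whose induced spin structure is odd. Put $\varsigma=-1$ on $Y$ and $\varsigma=1$ on the other components. Then $h(\dbl N,\fs_\varsigma)\geq1$.
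\end{proposition}
\begin{proof}
Let $E:L^2(Y,\Sigma_+)\to L^2(Y,\Sigma_-)$ be the diagonal block of $S$ corresponding to $Y$. It is elliptic of order $0$, and it differs from $\pm A(1+A^2)^{-1/2}|_{\Sigma_+}$ by a compact operator. By Lemma \ref{l:skew}, the segment joining these two operators consists of skew Fredholm operators. The dimension of the kernel is constant modulo $2$ along such a path \cite{At}. Hence $\dim\ker E$ is odd.

Take $0\neq\alpha\in\ker E$, which is smooth by ellipticity, and extend it by zero to $\pl N$. Let $\psi$ be the harmonic spinor on $N$ with boundary value $\alpha+S\alpha$. Then $\psi_-=0$ on $Y$ and $\psi_+=0$ on $\pl N\setminus Y$. In other words, $\varsigma\cl(\nu)\psi=-i\psi$ on all of $\pl N$.

By Lemma \ref{l:R}, the extension of $\psi$ to $\dbl N$ defined by $R\psi=-i\psi$ is continuous across $\pl N$. It is harmonic on both halves, hence weakly harmonic, hence a nonzero smooth harmonic spinor.
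\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
By (S1), $\pi_1(M_0)$ has an orientation-preserving compact special subgroup of finite index which is normalized by a reflection. By Lemma \ref{l:cofinal}, the corresponding manifold is finitely covered by a double $\dbl N_0$.

Let $Y$ be a component of $\pl N_0$. The subgroup $\pi_1(Y)$ is quasi-convex. By (S2) there is a finite cover $N\to N_0$ to which $Y$ lifts as a boundary component, and such that $\pi_1(N)$ retracts onto $\pi_1(Y)$. In particular the restriction $H^1(N;\zz/2)\to H^1(Y;\zz/2)$ is surjective.

The orientable $3$-manifold $N$ is spin, and by this surjectivity every spin structure of $Y$ extends to $N$. Choose an odd one. Then $\dbl N$ covers $M_0$. It has harmonic spinors for $\fs_\varsigma$ by Proposition \ref{p:odd}, and it has none for $\fs_+$ by Theorem \ref{t:gap}.
\end{proof}

\section{Towers of cyclic covers}

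\begin{proof}[Proof of Theorem \ref{th1}]
Diagonalize over its field of definition the quadratic form which defines $M_0$. The integral isometries of the diagonal form give a co-compact lattice commensurable with $\pi_1(M_0)$. This lattice contains all the sign changes of the $n$ spacelike coordinates. Among them are a reflection and the inversion in the base point.

Let $\Lambda_0\subset G$ be the preimage of this lattice, which is virtually compact special by (S1). Let $r$ and $g$ be lifts of the reflection and of the inversion. The element $g$ is regular, and $F=\langle g,r,-1\rangle$ is finite. Lemma \ref{l:phi} gives a finite index subgroup $\Lambda\supset F$ with a nonzero homomorphism $\varphi:\Lambda\to\zz$. Proposition \ref{p:isolate} then gives a normal subgroup $\Pi$ of $\Lambda$ with $\ker D_\theta\neq0$ for all $\theta$. This property passes to subgroups of finite index, so we may assume that $X=\Pi\backslash\hh^n$ covers $M_0$.

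The element $r$ induces an involution of $X$ whose fixed set contains a hypersurface. Let $M=\dbl N\to X$ be the covering given by Lemma \ref{l:cofinal}. Let $\fs'$ be the lift to $M$ of the spin structure of $X$. Let $\fs$ be the structure $\fs_+$ built from the restriction of $\fs'$ to $N$.

The class $\varphi\in H^1(X;\qq)$ is invariant under $r$, because it extends to $\Lambda$. Its lift to $M$ is therefore nonzero and invariant under the reflection. So it is pulled back from the quotient $N$ by the folding map $\dbl N\to N$, which is surjective on fundamental groups. Thus on $\pi_1(M)$ we have $\varphi=m\varphi_0$, where $m\neq0$ and $\varphi_0$ is an epimorphism onto $\zz$ which factors through $\pi_1(N)$.

The $k$-fold cyclic cover defined by $\varphi_0$ is then $M_k=\dbl N_k$, where $N_k$ is the corresponding cover of $N$. All the $N_k$ have the same depth $d$ as $N$. By Lemma \ref{l:R} and Theorem \ref{t:gap}, we get $b(M_k,\fs)\geq c(n,d)$.

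On the other hand, lifting the elements of $\ker D_\theta$ to $M$ shows that the Dirac operator of $\fs'$ has a nonzero kernel after twisting by any character $e^{i\theta\varphi_0}$. The $k$ characters of $\zz/k$ give $h(M_k,\fs')\geq k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The infinite cyclic cover $M_\infty$ is the double of a cover of $N$. So Theorem \ref{t:gap} applies to it for the structure $\fs$. For $\fs'$, the Fourier transform along the deck group identifies the Dirac operator of $M_\infty$ with the direct integral, over $\theta\in\rr/2\pi\zz$, of the operators on $M$ twisted by $e^{i\theta\varphi_0}$. Its $L^2$-kernel is the direct integral of their kernels. All of these are nonzero, so the $L^2$-kernel has infinite dimension. This proves (1).

For (2), residual finiteness gives finite covers $M^{(j)}\to M$ whose injectivity radii tend to infinity. Let $M'$ be a component of the fiber product of $M^{(j)}$ and $M_k$ over $M$. Its injectivity radius is at least that of $M^{(j)}$, and
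\[
h(M',\fs')\geq k,\qquad k\vol(M)\leq\vol(M')\leq k\vol(M^{(j)}).
\]
It suffices to choose $k=k_j$ so large that $\omega(\vol(M'))\geq\vol(M^{(j)})$.
\end{proof}

\begin{remark*}
We recall the standard reason why $h=o(\vol)$ when the injectivity radius tends to infinity. Let $f\geq0$ be an even Schwartz function with $f(0)=1$ and compactly supported Fourier transform, and fix $T>0$. By finite propagation speed, once the injectivity radius is large enough we have
\[
h\leq\Tr f(TD)=\vol\cdot\int_\rr f(T\mu)\,dm(\mu),
\]
where $m$ is the Plancherel measure of $D$ on $\hh^n$. This measure is absolutely continuous \cite{CP}, so the integral tends to $0$ as $T\to\infty$.
\end{remark*}

\appendix
\section{Computation of the graded character}

\begin{lemma}\label{l:cliff}
Let $u\in\Pin(n)$ cover $A\in\mathrm O(n)$, with $\det A=(-1)^n$. Then on $\Sigma_n$,
\[
|\tr(\eps u)|^2=\begin{cases}\det(1-A)&\textrm{ if $n$ is even},\\ \tfrac12\det(1-A)&\textrm{ if $n$ is odd}.\end{cases}
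\]
\end{lemma}
\begin{proof}
Write $n=2m$ or $n=2m+1$. In a suitable orthonormal basis, $A$ is a product of rotations of angles $\theta_j$ in the planes $(e_{2j-1},e_{2j})$, composed for $n$ odd with the reflection in $e_n^\perp$. Put $w_j=e_{2j-1}e_{2j}$ and
\[
u'=\prod_{j=1}^m\big(\cos(\theta_j/2)+\sin(\theta_j/2)\,w_j\big).
\]
Then $u=\pm u'$ for $n$ even, and $u=\pm e_nu'$ for $n$ odd.

For $n$ even, $\eps$ acts on $\Sigma_n$ as $w_1\cdots w_m$ times a scalar of modulus one. For $n$ odd the same is true of $e_n$, because the volume element acts as a scalar. The operators $w_j$ commute, and each of the $2^m$ joint eigenvalues $(\pm i,\dots,\pm i)$ occurs exactly once. Hence
\[
|\tr(\eps u)|=\prod_{j=1}^m\big|e^{i\theta_j/2}-e^{-i\theta_j/2}\big|=\prod_{j=1}^m|2\sin(\theta_j/2)| .
\]
On the other hand $\det(1-A)=\prod_j4\sin^2(\theta_j/2)$, with an additional factor $2$ when $n$ is odd.
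\end{proof}

\end{document}
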